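\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\dd{\mathbf d}
\def\1{\mathbf 1}
\def\pa{\partial}
\def\la{\lambda}
\def\z{\zeta}
\def\s{\sigma}
\def\vt{\vartheta}
\def\G{\Gamma}
\def\D{\mathcal D}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\Ai{\mathrm{Ai}}
\def\Tr{\mathrm{Tr}\,}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\DeclareMathOperator*{\res}{res}

\begin{document}

\begin{center}
{\Large\bf The Kontsevich matrix integral as a Fredholm determinant:\\[2pt]
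a short route to the first Painlev\'e hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bertola and Cafasso proved that the Kontsevich integral of size $n$ is an isomonodromic tau function, and that for a suitable external source it converges to tau functions of tronqu\'ee solutions of the first Painlev\'e hierarchy. We give short proofs of both theorems. The Riemann--Hilbert problem is solved by a ratio of two Kontsevich integrals, and its tau function is computed by Cauchy's theorem. The same computation shows that the integral is a Fredholm determinant of the Airy kernel on three rays, in which $n$ enters only through a scalar weight. The limit $n\to\infty$ and the expansion at small times then follow from the continuity of this determinant. We also compute the pole-free sectors explicitly, and correct their stated width in a family of exceptional cases.
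\end{abstract}

\tableofcontents

\section{Introduction and results}

Kontsevich's proof \cite{K} of Witten's conjecture rests on the integral over Hermitian matrices
\begin{equation}\label{int}
Z_n(x;Y)=\frac{\int_{H_n}\e^{\Tr(\frac i3M^3-YM^2+ixM)}\,\d M}{\int_{H_n}\e^{-\Tr(YM^2)}\,\d M},
\qquad Y=\mathrm{diag}(y_1,\dots,y_n),\quad \Re y_j>0,
\end{equation}
and on its evaluation as a Wronskian of Airy functions. Put $\omega=\e^{2\pi i/3}$, $\vt(z)=\frac23z^3+xz$ and $\mathcal S_\nu=\{\Re(\omega^{-\nu}z)>0\}$ for $\nu=0,1,2$. Given points $y_j\in\mathcal S_{\nu_j}$, the \emph{generalized Kontsevich integral} of \cite{BC} is
\begin{equation}\label{Z}
Z_n(x;Y)=\prod_{j=1}^n2\sqrt\pi\,(\omega^{-\nu_j}y_j)^{\frac12}\e^{\vt(y_j)}\;
\frac{\det\big[\pa_x^{k-1}\Ai\big(\omega^{\nu_j}(y_j^2+x)\big)\big]_{j,k=1}^n}{\prod_{j<k}(y_j-y_k)},
\qquad Z_0=1,
\end{equation}
with principal roots. When all $\nu_j$ vanish this is Kontsevich's evaluation of \eqref{int}.

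Bertola and Cafasso \cite{BC} identified \eqref{Z} with a tau function in the sense of \cite{JMU,B}, and found its limit along a sequence of sources built from Pad\'e approximants. For the first result they use an auxiliary Riemann--Hilbert problem on $n+1$ circles, the variational formula of \cite{BC15} for its characteristic matrix, and a reduction of that matrix to a Wronskian. The same scheme is followed in \cite{BR} for the Kontsevich--Penner model. For the second result they use three small-norm Riemann--Hilbert analyses, bounds on the moduli of the Pad\'e zeros, and a formula for the higher derivatives of tau functions.

None of these tools is needed here. We observe that $Z_{n+1}(x;Y,z)/Z_n(x;Y)$ solves the Riemann--Hilbert problem, written in scalar form in the variable $z=\sqrt\la$. Two applications of Cauchy's theorem then give both the tau function and a Fredholm determinant formula for $Z_n$. The assertions about the limit are read off from that formula. We use the connection formula and asymptotics of $\Ai$, Jacobi's identity for Wronskians, Fredholm's theory of bounded kernels, and the fact that the Pad\'e zeros lie in a half-plane.

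The ingredients have a long history. The ratio above is Sato's formula for the wave function (see \cite{SW}) and also a Darboux--Crum transformation \cite{Crum}. Scalar problems with nonlocal jumps belong to the dressing method \cite{ZM}, and the expression of a resolvent through a Riemann--Hilbert problem comes from \cite{IIKS}. Weighted Airy determinants on the real line and their Darboux transformations are studied in \cite{CCR,CGRT}. The Riemann--Hilbert problems below and the choice of source are those of \cite{BC}. We have not found Theorem \ref{thmF} in the literature.

\subsection{Results}

Choose angles
\begin{equation}\label{airyrange}
\theta_0\in(-\tfrac\pi3,\tfrac\pi3),\qquad \theta_+\in(\tfrac\pi3,\pi),\qquad\theta_-\in(-\pi,-\tfrac\pi3),
\end{equation}
and let $\varpi_{0,\pm}=\e^{i\theta_{0,\pm}}\R_+$. The ray $\varpi_0$ is oriented towards infinity, and $\varpi_\pm$ and $\R_-$ towards the origin. In the $z$-plane let $\ell=\ell_0\cup\ell_1\cup\ell_2$ consist of the rays with arguments $\frac{\theta_0}2$, $\frac{\theta_-}2+\pi$, $\frac{\theta_+}2+\pi$. Thus $\ell_\nu$ makes an angle less than $\frac\pi6$ with the direction $\omega^\nu$. The opposite rays $-\ell$ cut the plane into three sectors $\Omega_\nu$, with $\ell_\nu\setminus\{0\}\subset\Omega_\nu\subset\mathcal S_\nu$.

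A \emph{weight} is a meromorphic function $\dd(z)$, independent of $x$ and bounded on $\ell$, such that $\dd(0)=1$ and $\dd(z)\dd(-z)=1$. We write $\s_{1,2,3}$ for the Pauli matrices, and $\s_+=E_{12}$, $\s_-=E_{21}$.

\begin{problem}\label{RHP}
Find a locally bounded $2\times2$ matrix $\G(\la)$, analytic off $\Sigma=\varpi_0\cup\varpi_+\cup\varpi_-\cup\R_-$, with continuous boundary values satisfying $\G_+=\G_-M$, where $z=\sqrt\la$ and
\[
M=\1+\dd(z)\e^{-2\vt(z)}\s_+\ \text{ on }\varpi_0,\qquad
M=\1+\dd(z)^{-1}\e^{2\vt(z)}\s_-\ \text{ on }\varpi_\pm,\qquad
M=i\s_2\ \text{ on }\R_-,
\]
and such that, for some scalar $a$,
\[
\G(\la)=\la^{-\frac{\s_3}4}\frac{\1+i\s_1}{\sqrt2}\Big(\1+\frac{a\,\s_3}{\sqrt\la}+\OO(\la^{-1})\Big),\qquad\la\to\infty .
\]
\end{problem}

A solution is unique by Liouville's theorem; the form of the $\la^{-1/2}$ term excludes a constant lower triangular left factor. As in \cite{B,BC}, the tau function is defined, up to a constant factor, by
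\begin{equation}\label{tau}
\pa\ln\tau=\int_\Sigma\Tr\big(\G_-^{-1}\G_-'\,\pa M\,M^{-1}\big)\frac{\d\la}{2\pi i},
\end{equation}
where $\pa$ is the derivative in any parameter. Remark \ref{remJMU} treats the definition by residues.

\paragraph{Finite size.} For $y_j\in\Omega_{\nu_j}$ we use the weight
\[
\dd_Y(z)=\prod_{j=1}^n\frac{y_j-z}{y_j+z}.
\]
In the notation of \cite{BC} the points $y_j$ are the $\sqrt{\la_j}$ and the $-\sqrt{\mu_j}$. The following is Theorem 1.6 there; Theorems 1.1 and 1.7 there are a special case and a restatement of it.

\begin{theorem}\label{thmA}\mbox{}\\
{\bf[1]} Let $y_j\in\Omega_{\nu_j}$. Wherever $Z_n\ne0$, Problem \ref{RHP} with weight $\dd_Y$ is solvable, and its tau function is $\tau_n=\e^{-x^3/12}Z_n$. Moreover $\pa_x\ln\tau_n=a$.\\
{\bf[2]} $Z_n$ has an asymptotic expansion in nonnegative integer powers of the $y_j^{-1}$ as the $y_j$ tend to infinity in closed subsectors of the $\mathcal S_{\nu_j}$.\\
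{\bf[3]} This expansion does not depend on the $\nu_j$.
\end{theorem}

Since $Z_n$ has poles at $y_j=y_k$ when $\nu_j\neq\nu_k$, some separation is needed in {\bf[2]}. It suffices that $|y_j^{-1}-y_k^{-1}|\ge\max_l|y_l|^{-B}$ for $j\ne k$ and some fixed $B$. For the proof see Sec.~\ref{secA}.

\begin{theorem}\label{thmF}
Let $\d\rho(\z)=\e^{-2\vt(\z)}\d\z/2\pi$ and $G(z,w)=Z_2(x;z,w)/(z+w)$, and put
\begin{equation}\label{D}
\D[\dd]=\sum_{k\ge0}\frac1{k!}\int_{\ell^k}\det\big[G(\z_i,\z_j)\big]_{i,j=1}^k\prod_{i=1}^k\big(\dd(\z_i)-1\big)\d\rho(\z_i),
\end{equation}
with the rays oriented outwards. Then $Z_n(x;Y)=\D[\dd_Y]$ for all $n$, all $x\in\C$ and all $y_j\in\Omega_{\nu_j}$.
\end{theorem}

On $\ell_0$ the kernel $G\,\d\rho$ is conjugate to the Airy kernel in the variable $\z^2+x$. For the proof see Sec.~\ref{secF}. In closed subsectors of the $\Omega_{\nu_j}$ this formula also removes the separation condition above.

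\paragraph{The limit $n\to\infty$.} Fix $N\geq1$, put $m=2N+1$, and choose integers $k_+,k_0,k_-$. The tronqu\'ee solution with these labels is defined in \cite{BC} by Problem \ref{RHP} with the weight $\dd_t(z)=\e^{-2tz^m}$. The angles are required to satisfy both \eqref{airyrange} and
\begin{equation}\label{range}
\big|\tfrac m2\theta_0+\arg t-2\pi k_0\big|<\tfrac\pi2,\qquad
\big|\tfrac m2\theta_\pm+\arg t-(2k_\pm\pm1)\pi\big|<\tfrac\pi2 ,
\end{equation}
so that $\Re(t\z^m)>0$ on $\ell$. Such angles exist exactly when $\arg t$ lies in
\begin{equation}\label{I}
I=\pi\Big(2k_0-\tfrac{N+2}3,\,2k_0+\tfrac{N+2}3\Big)\cap\pi\Big(2k_+-N,\,2k_+-\tfrac{N-4}3\Big)\cap\pi\Big(2k_-+\tfrac{N-4}3,\,2k_-+N\Big).
\end{equation}
The tau function of this problem is defined, following \cite{JMU}, by
\begin{equation}\label{tauJMU}
\pa_{t_j}\ln\tau=-[\la^{-1}]\,\la^{\frac j2}\Tr\big(\G^{-1}\G'\s_3\big),\qquad t_1=x,\quad t_m=t,
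\end{equation}
where $[\la^{-1}]$ extracts a coefficient of the expansion at infinity.

Let $n=rm$, and let $Y$ consist of the zeros of $P_r(2ty^m)$, where
\[
P_r(w)=\sum_{k=0}^r\frac{(2r-k)!}{k!\,(r-k)!}(-w)^k .
\]
The zeros of $P_r$ lie in $\Re w>0$ \cite{SV}. Hence $Y$ splits into the groups
\[
\mathcal Y_\kappa=\{y\in Y:\ |m\arg y+\arg t-2\pi\kappa|<\tfrac\pi2\},\qquad \kappa \bmod m,
\]
and these avoid $-\ell$. We assign $\nu=0$ to the groups with $k_-\le\kappa\le k_+$, $\nu=1$ to those with $k_+<\kappa\le N+k_0$, and $\nu=2$ to the rest. By \eqref{range} this says that $y_j\in\Omega_{\nu_j}$.

The Lenard polynomials are given by $\LL_0=1$, $\pa_x\LL_{k+1}=(\frac14\pa_x^3+u\pa_x+\frac12u_x)\LL_k$ and $\LL_{k+1}[0]=0$. The \emph{formal topological tau function} is $\e^{-x^3/12}F$. Here $F(x;s_1,s_3,\dots)$ is the formal series that gives the expansion of \eqref{int} as $y_j\to+\infty$, for every $n$, under the substitution $s_j=\frac1j\Tr Y^{-j}$. It is unique, because finitely many power sums are algebraically independent for large $n$. Up to scaling, $\ln F$ at $x=0$ is the generating series of intersection numbers \cite{K}.

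\begin{theorem}\label{thmB}
Assume $0\in I$. There is a function $\tau(x;t)$, entire in $x$ and holomorphic in $t$ for $\arg t\in I$, with the following properties. All estimates are uniform for bounded $x$ and $t$, with $\arg t$ in a compact subset of $I$.

\noindent{\bf[1]} For some $c>0$,
\[
\e^{-x^3/12}Z_n(x;Y)=\tau(x;t)+\OO\big(\e^{-cn^{3/m}}\big).
\]
Wherever $\tau\ne0$, Problem \ref{RHP} with weight $\dd_t$ is solvable, $\tau$ satisfies \eqref{tauJMU}, and $u=2\pa_x^2\ln\tau$ solves
\begin{equation}\label{P1}
(2N+1)\,t\,\LL_N[u]+u+x=0 .
\end{equation}
{\bf[2]} The function $u$ has no poles for small $|t|$. Solutions with different labels differ by $\OO(|t|^\infty)$ in their common sector. The width of $I$ is at least $\pi$, unless $N\equiv3\pmod6$ and $k_+=-k_-=\lfloor N/6\rfloor$. If $k_0=0$ then $I\supset(-\pi,\pi)$, unless $N\equiv2,3\pmod 6$ and $\min(k_+,-k_-)=\lfloor N/6\rfloor$.

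\noindent{\bf[3]} As $t\to0$, all derivatives of $\tau$ and $u$ in $x$ and $t$ tend to those of the formal topological solution, with $s_m=t$ and the other $s_j$ equal to zero.
\end{theorem}

For the proof see Sec.~\ref{secB}. Note that {\bf[1]} does not require $t$ to be small.

\begin{remark}
This is Theorem 1.9 of \cite{BC} (we refer to the arXiv version), with three adjustments.
\begin{itemize}
\item We display the factor $\e^{-x^3/12}$, as in Theorem \ref{thmA}.
\item Our labels are those of the Riemann--Hilbert problem in \cite{BC}. The counting rule printed in the theorem there gives the mirror triple $(-k_-,-k_0,-k_+)$.
\item The two claims on widths appear there without the exceptions in {\bf[2]}. In every exceptional case the corresponding claim is false, because poles occur on the boundary rays of the sector $\arg t\in I$. We prove this in Appendix \ref{app}, which is not used elsewhere.
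\end{itemize}
For example, $N=2$ gives $I=(-\frac{2\pi}3,\frac{2\pi}3)$. The variable of the standard first Painlev\'e equation scales like $t^{-6/5}$, so this is the classical sector of opening $\frac{8\pi}5$ of the tritronqu\'ee solution.
\end{remark}

\section{The scalar Riemann--Hilbert problem and its tau function}

We orient the six rays of $\ell\cup(-\ell)$ outwards, and $+$ denotes the counterclockwise side.

\begin{definition}\label{wave}
A \emph{wave function} for the weight $\dd$ is a function $p(z)=p(z;x)$, holomorphic for $z\notin-\ell$ and $x$ in an open set, with the following properties, locally uniformly in $x$.
\begin{itemize}
\item[(i)] Its restriction to each $\Omega_\nu$ continues to a slightly wider sector. There $p=\OO(|z|^{1/2})$ at $0$, and at infinity $p$ has a full expansion $p\sim1+a/z+\cdots$ that does not depend on $\nu$.
\item[(ii)] For $\z\in\ell$,
\begin{equation}\label{jump}
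p_+(-\z)-p_-(-\z)=-i\,\dd(\z)\e^{-2\vt(\z)}p(\z).
\end{equation}
\end{itemize}
\end{definition}

Put $q=zp-\pa_xp=-\e^{\vt}\pa_x(\e^{-\vt}p)$. In terms of $\e^{-\vt}p$, the relation \eqref{jump} has coefficients independent of $x$. So $q$ satisfies \eqref{jump} as well. Also $q=\OO(|z|^{1/2})$ at $0$ and $q=z+a+\OO(z^{-1})$ at infinity. It follows that
\begin{equation}\label{Gamma}
\G(\la)=\frac1{\sqrt{2z}}\begin{pmatrix}p(z)&ip(-z)\\ iq(z)&-q(-z)\end{pmatrix},\qquad z=\sqrt\la,
\end{equation}
solves Problem \ref{RHP}. Indeed, the jump on $\varpi_0$ is \eqref{jump} with $\z=z$, the jumps on $\varpi_\pm$ are \eqref{jump} with $\z=-z$, and the jump on $\R_-$ expresses $z_+=-z_-$. By Liouville's theorem $\det\G=1$, that is,
\begin{equation}\label{det}
p(-z)q(z)-q(-z)p(z)=2z .
\end{equation}

We attach to $p$ the two functions
\[
G_\dd(z,w)=\frac{p(z)q(w)-q(z)p(w)}{w^2-z^2},\qquad
H(z)=\frac{p(-z)q'(z)-q(-z)p'(z)-1}{2z}=(\G^{-1}\pa_z\G)_{11}.
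\]
The kernel $G_\dd$ is symmetric. As a function of $z$ it satisfies \eqref{jump}, and its only pole is at $z=-w$, with residue $1$ by \eqref{det}. If $K$ is a closed cone that meets $-K$ and $-\ell$ only at $0$, such as $K=\ell$, then
\begin{equation}\label{bound}
|G_\dd(z,w)|\le \frac C{|z|+|w|}\le\frac{C}{|zw|^{1/2}},\qquad z,w\in K .
\end{equation}
To see this, note that the numerator of $G_\dd$ is $\OO(|z|+|w|)$ by (i), while $|z+w|\ge c(|z|+|w|)$. This proves \eqref{bound} for $|w-z|\ge\delta|z|$, also in a slightly larger cone. The maximum principle in $w$ gives the rest.

Both lemmas below come from Cauchy's theorem in the six sectors. If $\Phi$ is meromorphic off $\ell\cup(-\ell)$, bounded near $0$, and has the same expansion at infinity in all sectors, then
\begin{equation}\label{cauchy}
\int_{\ell\cup(-\ell)}(\Phi_+-\Phi_-)\frac{\d z}{2\pi i}=\sum\res\Phi-[z^{-1}]\Phi ,
\end{equation}
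the sum being over the finite poles.

\begin{lemma}\label{lemtau}
Let $h=\pa\ln(\dd\,\e^{-2\vt})$ be an odd rational function without poles on $\ell$. Then the right side of \eqref{tau} equals
\begin{equation}\label{malg}
\int_\ell h(\z)\dd(\z)\,G_\dd(\z,\z)\,\d\rho(\z)=\tfrac12\Big([z^{-1}](hH)-\sum\res(hH)\Big).
\end{equation}
In particular this is $a$ for $h=-2z$, it is $-[z^{-1}](z^jH)$ for $h=-2z^j$, and it is $H(y)$ for $h=\frac1{y-z}-\frac1{y+z}$.
\end{lemma}

\begin{proof}
We have $G_\dd(z,z)=(pq'-qp')/2z$. By \eqref{Gamma},
\[
(\G^{-1}\pa_z\G)_{21}=iG_\dd(z,z),\qquad(\G^{-1}\pa_z\G)_{12}=iG_\dd(-z,-z).
\]
Inserting these in \eqref{tau}, with $\z=z$ on $\varpi_0$ and $\z=-z$ on $\varpi_\pm$, gives the left side of \eqref{malg}.

Differentiating \eqref{det} shows that $H$ is even. It is $\OO(1/z)$ at $0$ and $-a/z^2+\OO(z^{-4})$ at infinity. By \eqref{jump} its jump on $\ell$ is $-i\,\dd\,\e^{-2\vt}G_\dd(\z,\z)$. Now apply \eqref{cauchy} to $\Phi=hH$. Since $\Phi$ is odd, $\ell$ and $-\ell$ contribute equally.
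\end{proof}

\begin{lemma}\label{lemres}
For wave functions with weights $\dd$ and $1$, and $w,w'\in\ell\setminus\{0\}$,
\begin{equation}\label{resolvent}
G_\dd(w',w)+\int_\ell G_1(w',\z)\big(\dd(\z)-1\big)G_\dd(\z,w)\,\d\rho(\z)=G_1(w',w).
\end{equation}
\end{lemma}

\begin{proof}
First move $w,w'$ slightly off $\ell$, and apply \eqref{cauchy} to $\Phi(z)=G_\dd(-z,w)G_1(z,w')$, which is $\OO(z^{-2})$ at infinity. The first factor jumps on $\ell$ and the second on $-\ell$. By \eqref{jump} the left side of \eqref{cauchy} is $-\int_\ell(\dd-1)G_\dd(\z,w)G_1(\z,w')\,\d\rho$. The residues at $z=-w'$ and $z=w$ are $G_\dd(w',w)$ and $-G_1(w,w')$. Finally let $w,w'$ return to $\ell$, using \eqref{bound}.
\end{proof}

\section{Kontsevich's integral as a tau function and as a determinant}

From now on a point of $\Omega_\nu$ carries the index $\nu$, unless we say otherwise. Then $Z_n$ is a symmetric holomorphic function on $(\C\setminus(-\ell))^n$, because the determinant in \eqref{Z} vanishes on the diagonals. We often omit the variable $x$.

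\subsection{The bare wave function}

The function
\[
p_0(z)=Z_1(z)=2\sqrt\pi\,(\omega^{-\nu}z)^{\frac12}\e^{\vt(z)}\Ai\big(\omega^\nu(z^2+x)\big),\qquad z\in\Omega_\nu,
\]
is a wave function for the weight $1$. Indeed, the expansion of $\Ai$ in $|\arg|<\pi$ \cite[9.7.5]{DLMF} gives
\[
p_0\sim1-\frac{x^2}{4z}+\cdots
\]
for $\nu=0$ in closed subsectors of $\mathcal S_0$, and each term is a Laurent monomial in $z^3$ and $x/z^2$. The substitution $(z,x)\mapsto(\omega^{-\nu}z,\omega^\nu x)$ fixes these two quantities and $\vt$, and it turns the formula with index $0$ into the one with index $\nu$. So the same expansion holds in each $\mathcal S_\nu$, and it suffices to check \eqref{jump} on $\ell_0$. There it reads
\[
\e^{-i\pi/6}\Ai(\omega^2s)-\e^{i\pi/6}\Ai(\omega s)=-i\,\Ai(s),\qquad s=\z^2+x,
\]
which is the identity $\sum_\nu\omega^\nu\Ai(\omega^\nu s)=0$.

\subsection{The dressing}

\begin{proposition}\label{propdress}
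Wherever $Z_n(Y)\neq0$, the ratio $p(z)=Z_{n+1}(Y,z)/Z_n(Y)$ is a wave function for $\dd_Y$. It satisfies
\begin{equation}\label{aG}
a=-\frac{x^2}4+\pa_x\ln Z_n,\qquad (z+w)\,G_{\dd_Y}(z,w)=\frac{Z_{n+2}(Y,z,w)}{Z_n(Y)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $f_z=\e^{-\vt(z)}p_0(z)$, and let $W$ denote Wronskians in $x$. Then
\[
Z_n=\e^{\sum\vt(y_j)}\,W_n\Big/\prod_{j<k}(y_j-y_k),\qquad W_n=W(f_{y_1},\dots,f_{y_n}).
\]
The operator $Lf=W(f_{y_1},\dots,f_{y_n},f)/W_n$ has the form $\pa_x^n-(\pa_x\ln W_n)\pa_x^{n-1}+\cdots$. It extends holomorphically to coinciding $y_j$, and it does not depend on $z$. We have
\begin{equation}\label{crum}
p(z)=\frac{\e^{\vt(z)}\,Lf_z}{\prod_j(y_j-z)} .
\end{equation}
Applying $L$ to the jump relation of $f_z$ gives \eqref{jump} with the weight $\prod(y_j-\z)/\prod(y_j+\z)$. Property (i) is inherited from $p_0$. Since $\e^{\vt}\pa_x\e^{-\vt}=\pa_x-z$, expanding \eqref{crum} gives $a=-x^2/4+\pa_x\ln W_n+\sum y_j$, which is the first formula. The second is Jacobi's identity
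\[
W(f_{y_1},\dots,f_{y_n},f_z,f_w)=W_n\,W(Lf_z,Lf_w).\qedhere
\]
\end{proof}

In particular $G_1$ is the kernel $G$ of Theorem \ref{thmF}.

\subsection{Proof of Theorem \ref{thmA}}\label{secA}

{\bf[1]} Formula \eqref{Gamma} and Proposition \ref{propdress} solve the problem. By Lemma \ref{lemtau} and \eqref{aG},
\[
\pa_x\ln\tau_n=a=\pa_x\ln(\e^{-x^3/12}Z_n).
\]
By continuity we may assume that no $y_k$ lies on $\ell$. The lemma then gives $\pa_{y_k}\ln\tau_n=H(y_k)$, and it remains to compute $H(y_k)$.

By \eqref{det} and \eqref{aG},
\[
Z_{n+2}(Y,-z,z)=Z_n(Y),\qquad H(z)=\frac{\pa_wZ_{n+2}(Y,-z,w)\big|_{w=z}}{Z_n(Y)} .
\]
The first identity says that a pair of opposite points can be deleted. By symmetry, $Z_{n+2}(Y,-y_k,w)$ is therefore $Z_n(Y)$ with $y_k$ replaced by $w$. The second identity now gives
\begin{equation}\label{Hy}
H(y_k)=\pa_{y_k}\ln Z_n ,
\end{equation}
as required. The argument is unchanged if the contours are bent, without crossing, in a bounded region.

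\smallskip\noindent
{\bf[2]}, {\bf[3]} Here the indices $\nu_j$ are arbitrary. With $\epsilon_j=1/y_j$, formula \eqref{Z} becomes
\[
Z_n=\det\big[\epsilon_j^{\,n-1}(y_j-\pa_x)^{k-1}p_0(y_j)\big]_{j,k=1}^n\Big/\prod_{j<k}(\epsilon_j-\epsilon_k),
\]
where row $j$ uses the formula for $p_0$ with index $\nu_j$. The numerator has an asymptotic power series in the $\epsilon_j$ which does not depend on the indices. This series is antisymmetric, hence divisible by the denominator. Under the separation condition, dividing the remainder costs only a fixed power of $\max|\epsilon_j|$. \qed

\begin{remark}\label{remJMU}
The residue formula of \cite{JMU} also follows from \eqref{Hy}. Assume that the $\la_j=y_j^2$ are distinct, and put
\[
E=\mathrm{diag}\big(g(z),g(-z)\big),\qquad g(z)=\frac{\e^{-\vt(z)}}{\prod(y_j+z)},\qquad
C=\frac{\prod y_j^{1/2}\e^{\vt(y_j)}}{\prod_{j<k}(y_j-y_k)} .
\]
The isomonodromic connection is $A=(\G E)'(\G E)^{-1}$, and $\Tr A^2=\Tr(\G^{-1}\G'+E'E^{-1})^2$. It is even in $z$, so we may work near $z=y_k$. The only singular entry there is
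\[
(E'E^{-1})_{22}=-(\la-\la_k)^{-1}+\pa_{\la_k}\ln C+\OO(\la-\la_k).
\]
Hence
\[
\tfrac12\res_{\la=\la_k}\Tr A^2=\frac{H(y_k)}{2y_k}-\pa_{\la_k}\ln C=\pa_{\la_k}\ln(\tau_n/C).
\]
The two definitions thus differ by the elementary factor $C$. The proofs in \cite{BC} use \eqref{tau}.
\end{remark}

\subsection{The Fredholm determinant: proof of Theorem \ref{thmF}}\label{secF}

Fix $c>0$ such that $\e^{-2\vt}=\OO(\e^{-c|\z|^3})$ on $\ell$, locally uniformly in $x$. Let $\mathcal B$ be the Banach space with norm
\[
\|f\|=\int_\ell|f(\z)|\,\e^{-c|\z|^3}\frac{|\d\z|}{|\z|}.
\]
Every weight satisfies $\dd-1\in\mathcal B$. By \eqref{bound}, the series \eqref{D} is the Fredholm series of the \emph{bounded} kernel $|zw|^{1/2}G(z,w)$ for the \emph{finite} measure $(\dd-1)\d\rho/|\z|$. The classical theory \cite{Fr} therefore gives two facts.
\begin{itemize}
\item[(a)] By Hadamard's inequality the $k$-th term is at most $k^{k/2}(C\|\dd-1\|)^k/k!$. So $\D$ is an entire function of $(x,\dd-1)\in\C\times\mathcal B$, and it is Lipschitz on bounded sets.
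\item[(b)] If $\D[\dd]\ne0$, the resolvent equation \eqref{resolvent} has exactly one solution $R$ that is $\OO(|ww'|^{-1/2})$, namely the first Fredholm minor divided by $\D[\dd]$. Termwise differentiation gives $\pa\ln\D[\dd]=\int_\ell\pa\dd(\z)\,R(\z,\z)\,\d\rho$ for any parameter of $\dd$.
\end{itemize}
If $\dd$ has a wave function, then $R=G_\dd$ by Lemma \ref{lemres} and \eqref{bound}. Thus
\begin{equation}\label{var}
\pa\ln\D[\dd]=\int_\ell\pa\dd(\z)\,G_\dd(\z,\z)\,\d\rho(\z),
\end{equation}
which is the left side of \eqref{malg}.

We prove the theorem by induction on $n$, starting from $\D[1]=1$. Write $Y=(Y',y_n)$, and suppose first that $Z_{n-1}(Y')\neq0$. Both $Z_n(Y)$ and $\D[\dd_Y]$ are holomorphic in $y_n\in\Omega_\nu$. As $y_n\to\infty$ inside $\Omega_\nu$, both tend to $Z_{n-1}(Y')=\D[\dd_{Y'}]$, by Proposition \ref{propdress} and by (a) respectively. By \eqref{var}, Lemma \ref{lemtau} and \eqref{Hy}, they have the same logarithmic derivative in $y_n$. Hence they are equal. The points $Y'$ with $Z_{n-1}(Y')\ne0$ are dense, since $\D[\dd_{Y'}]\to1$ as all entries of $Y'$ tend to infinity. Continuity completes the proof. \qed

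\subsection{Passage to the limit: proof of Theorem \ref{thmB}}\label{secB}

Choose rays satisfying \eqref{airyrange} and \eqref{range}, and define
\begin{equation}\label{deftau}
\tau(x;t)=\e^{-x^3/12}\,\D[\dd_t].
\end{equation}
A compact subset of $I$ is covered by finitely many intervals, on each of which the rays can be kept fixed. So we may assume that $w=2t\z^m$ satisfies $|\arg w|\le\phi<\frac\pi2$ for $\z\in\ell$.

\paragraph{Convergence.} For the chosen source, $\dd_Y(\z)=P_r(w)/P_r(-w)$; we call this weight $\dd_n$. Since $P_r$ is real and its zeros $\alpha_j$ lie in the right half-plane,
\[
|\dd_n|\le1,\qquad |P_r(-w)|=\prod|\alpha_j+w|\ge(\cos\phi)^r\prod|\alpha_j|=(\cos\phi)^r\,\frac{(2r)!}{r!} .
\]
The formula $r!\,P_r(w)=\int_0^\infty\e^{-s}s^r(s-w)^r\d s$ gives
\[
P_r(w)-\e^{-w}P_r(-w)=\frac1{r!}\int_0^w\e^{-s}s^r(s-w)^r\,\d s,
\qquad\text{so}\qquad
|\dd_n-\dd_t|\le\frac{|w|^{2r+1}}{(\cos\phi)^r(2r)!}.
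\]
For a small fixed $\eta>0$, the last bound is at most $|w|\e^{-r}$ when $|w|\le\eta r$. When $|w|>\eta r$ we use $|\dd_n-\dd_t|\le2$ and the factor $\e^{-c|\z|^3}$ in the norm. Altogether $\|\dd_n-\dd_t\|=\OO(\e^{-c'n^{3/m}})$.

Theorem \ref{thmF} and (a) now give the estimate in {\bf[1]}. Since $Z_n$ depends only on the labels, $\tau$ does not depend on the choice of rays. It is holomorphic by (a).

\paragraph{Identification of the limit.} Suppose $\tau\ne0$, and put $b_z(\z)=(z-\z)/(z+\z)$. By Theorem \ref{thmF}, the wave functions $p_n$ of Proposition \ref{propdress} satisfy
\begin{equation}\label{plim}
p_n(z)=\frac{\D[\dd_nb_z]}{\D[\dd_n]}\longrightarrow p(z):=\frac{\D[\dd_tb_z]}{\D[\dd_t]},
\end{equation}
locally uniformly for $z\notin-\ell$. Turning the rays slightly extends the convergence to wider sectors, so $p$ satisfies \eqref{jump} with the weight $\dd_t$.

In closed sectors avoiding $-\ell$, the element $\dd_tb_z-1\in\mathcal B$ is a $C^\infty$ function of $1/z$ up to $1/z=0$, and its Taylor series does not depend on the sector. By (a), $p$ has the expansion at infinity required in (i). Differentiating \eqref{plim} at $1/z=0$ shows that the coefficients $a_n$ of $p_n$ converge to the coefficient $a$ of $p$.

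It remains to bound $p$ near $0$. By \eqref{crum},
\[
p_n(z)=\frac{(\omega^{-\nu}z)^{\frac12}\e^{\vt(z)}\,\psi_{n,\nu}(z^2)}{\prod_j(1-z/y_j)}\quad\text{on }\Omega_\nu,
\]
where the $\psi_{n,\nu}$ are entire and $\sum_\nu\omega^\nu\psi_{n,\nu}=0$. The denominator is $P_r(2tz^m)/P_r(0)$. It tends to $\e^{-tz^m}$ locally uniformly, because the coefficient of $(-w)^k/k!$ in $P_r(w)/P_r(0)$ is at most $2^{-k}$ and tends to $2^{-k}$. The two square roots of a point on the unit circle lie in different closed sectors. So at each such point two of the $\psi_{n,\nu}$, and hence all three, are bounded uniformly in $n$. The maximum principle gives $|p_n(z)|\le C|z|^{1/2}$ for $|z|\le1$, and the same bound holds for $p$.

Thus $p$ is a wave function for $\dd_t$, and \eqref{Gamma} solves Problem \ref{RHP}. Passing to the limit in \eqref{aG} gives $\pa_x\ln\tau=a=-[z^{-1}](zH)$. Formula \eqref{var} and Lemma \ref{lemtau} give $\pa_t\ln\tau=-[z^{-1}](z^mH)$. Since $\Tr(\G^{-1}\G'\s_3)=H(z)/z$, these are the equations \eqref{tauJMU}.

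\paragraph{The differential equation.} This is the usual Lax pair argument. Let $\Theta=\vt+tz^m$ and $\Psi=\G\e^{-\Theta\s_3}$. The jumps of $\Psi$ are constant, with trivial cyclic product at the origin. Hence $\pa_x\Psi\,\Psi^{-1}$ and $\pa_\la\Psi\,\Psi^{-1}$ are polynomials in $\la$.

The second row of $\Psi$ is $-i\pa_x$ of the first. So the functions $\e^{\mp\Theta}p(\pm z)$ solve $\psi_{xx}=V\psi$ with $V$ polynomial in $\la$, and the expansion of $p$ gives $V=\la-2a_x=\la-u$. Their Wronskian is $2z$, so their product $Q=p(z)p(-z)$ satisfies
\[
2QQ_{xx}-Q_x^2=4(\la-u)Q^2-4\la .
\]
This determines the coefficients of $Q\sim1+\sum_{k\ge1} Q_k\la^{-k}$ as differential polynomials vanishing at $u=0$. Its $x$-derivative is the Lenard recursion, so $Q_k=\LL_k[u]$; in particular $Q_1=u/2$. Finally, by \eqref{Gamma},
\[
(\pa_\la\Psi\,\Psi^{-1})_{12}=\frac i{2\la}\Big((x+2\la+mt\la^N)\,Q+\OO(\la^{-1})\Big).
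\]
The coefficient of $\la^{-1}$ must vanish, and this is \eqref{P1}. Part {\bf[1]} is proved.

\paragraph{Small times.} The map $t\mapsto\dd_t-1\in\mathcal B$ is $C^\infty$ up to $t=0$ in our sector, and it vanishes there. By (a), $\tau$ is $C^\infty$ up to $t=0$, with value $\e^{-x^3/12}$. In particular $\tau\neq0$ for small $|t|$, so $u$ has no poles.

Let $\widetilde F(x;s)$ be the formal series obtained by substituting $\dd=\exp(-2\sum_{j\,\rm odd}s_j\z^j)$ into the Taylor series of $\D$ at $\dd=1$. The Taylor series of $\D[\dd_t]$ at $t=0$ is $\widetilde F$ with $s_m=t$ and the other $s_j$ zero.

Now take any $n$ and positive $y_j$; these lie in $\Omega_0$ for every choice of rays. The element $\dd_Y-1\in\mathcal B$ is $C^\infty$ in the $1/y_j$ up to $0$. Its Taylor series is given by the same exponential, with $s_j=\frac1j\Tr Y^{-j}$. By Theorem \ref{thmF}, $\widetilde F$ therefore gives the expansion of the integral \eqref{int} for every $n$. So $\widetilde F=F$, whatever the rays and the labels. This proves {\bf[3]}, the $x$-derivatives being controlled by Cauchy's estimates. It also shows that any two of the solutions differ by $\OO(|t|^\infty)$.

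\paragraph{Widths.} The endpoints of the three intervals in \eqref{I} are multiples of $\frac\pi3$, and each interval contains $0$. The first has length at least $2\pi$, and contains $(-\pi,\pi)$ if $k_0=0$. The second contains $(-\pi,\pi)$ unless $6k_+\in\{N-3,N-2\}$, and the third does so unless $-6k_-\in\{N-3,N-2\}$. This proves the claim for $k_0=0$.

A width less than $\pi$ forces $I=(-\frac\pi3,\frac\pi3)$. The first interval can have an endpoint $\pm\frac\pi3$ only if $N\equiv5\pmod 6$, and it cannot have both. The other two can have such an endpoint only if $6k_+=N-3$ or $-6k_-=N-3$, respectively. So both of these equalities must hold. This completes the proof of {\bf[2]}. \qed

\appendix
\section{Poles on the boundary of the sector}\label{app}

In the exceptional cases of Theorem \ref{thmB}\,{\bf[2]} the number $m=2N+1$ is not divisible by $3$. The next proposition therefore shows that the exceptions cannot be removed. For $N=2$ the poles in question form the first array of poles of the tritronqu\'ee solution; see \cite{CCH}.

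\begin{proposition}
Suppose that $3\nmid m$, and let $\varphi$ be an endpoint of $I$. Then $\tau$ continues analytically across the ray $\arg t=\varphi$. For small $t$ on this ray, $u(\cdot\,;t)$ has a pole $x(t)$, and $x(t)\to0$ as $t\to0$.
\end{proposition}

\begin{proof}
The three intervals in \eqref{I} have equal lengths and, since $3\nmid m$, distinct centres. So only one ray reaches the edge of its range as $\arg t\to\varphi$. Using the symmetry $(z,x,t)\mapsto(\omega z,\omega^{-1}x,\omega^{-m}t)$ and complex conjugation, we may assume that it is $\ell_0$ and that its argument tends to $\frac\pi6$. For $\arg t=\varphi$ there is then a point $z_*=R\,\e^{i\pi/6}$ with $tz_*^{m-3}=-2/m$, and $R\to\infty$ as $t\to0$. With $z=z_*s$,
\[
\dd_t\,\e^{-2\vt}=\e^{-4iR^3g(s)-2xz_*s},\qquad g(s)=\frac{s^3}3-\frac{s^m}m .
\]

Let $\gamma$ come from infinity along $\arg s=-\frac{3\pi}{2m}$ to the point with $|s|=\frac12$. Let it continue along a segment to $s=1$, and leave along $1+\e^{i\delta}\R_+$ for a small $\delta>0$. Then $\Im g<0$ on $\gamma\setminus\{1\}$:
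\begin{itemize}
\item On the first piece both terms of $g$ have negative imaginary part, as $m\ge5$.
\item On the second, use $|s|\le1$, $\sin3\alpha>0$ and $\frac1m\sin m\alpha<\frac13\sin3\alpha$ for $0<\alpha\le\frac{3\pi}{2m}$.
\item On the third, use $g(1+v)-g(1)=-\sum_{k=2}^mc_kv^k$, where all $c_k>0$.
\end{itemize}
The path crosses the simple saddle $s=1$ from the third quadrant to the first, that is, between its two opposite valleys.

Let $\ell_0'$ be the ray $\arg s=-\frac{3\pi}{2m}$. Take $\arg t\in I$ close to $\varphi$. In each variable of \eqref{D} write $\ell_0=\ell_0'+(\ell_0-\ell_0')$, and push the contour $\ell_0-\ell_0'$ off the origin. On it the term $-1$ of $\dd_t-1$ integrates to zero, by Cauchy's theorem. The term $\dd_t$ can then be moved to $\gamma$. Hence $\D[\dd_t]$ is the Fredholm series of $G$ for the measure $\mu+\sigma$, where
\[
\mu=(\dd_t-1)\,\d\rho\ \text{ on }\ell_0'\cup\ell_1\cup\ell_2,\qquad \sigma=\dd_t\,\d\rho\ \text{ on }\gamma .
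\]
For small $\delta$ the bound \eqref{bound} holds on these contours. So the series converges as in (a), and it continues $\tau$ across the ray. Also $\int|\d\mu|/|z|\to0$ as $t\to0$.

Now let $\arg t=\varphi$ and $X=xz_*=\OO(\ln R)$. Laplace's method gives, with a constant $c\ne0$,
\[
\int_\gamma\frac{\d\sigma}{2z}=c\,R^{-3/2}\,\e^{-4iR^3g(1)-2X}\,(1+o(1)).
\]
Since $g(1)$ is real, there is $X_0=\OO(\ln R)$ for which the leading term equals $-1$. Take $X=X_0+\xi$ with $|\xi|\le1$. Then the measure $\d\sigma/2z$ has bounded total variation, concentrates at $s=1$, and has total mass tending to $-\e^{-2\xi}$.

By the expansion of $p_0$, we have $2z\,G(z,w)\to1$ when $R\to\infty$ and $z/z_*,\,w/z_*\to1$. So the terms of order $k\ge2$ in the series tend to zero. By Hadamard's bound,
\[
\D[\dd_t]\to1-\e^{-2\xi}\qquad\text{uniformly for }|\xi|\le1 .
\]
Hurwitz's theorem gives a zero of $\tau(\cdot\,;t)$ at a point $x(t)=\OO(R^{-1}\ln R)$. This zero is a pole of $u$.
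\end{proof}

\end{document}
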